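\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Property}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{13cm}
\textbf{#1}:\\ \textsc{instance}: #2\\ \textsc{question}: #3
\end{minipage}}\end{center}}

\title{Complexity of Population Monotonic Allocation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population monotonic allocation scheme (PMAS) divides the worth of every coalition of a cooperative game so that nobody loses when new players join. For costs, such a scheme is called cross-monotonic, and it is the standard ingredient of group-strategyproof cost sharing. Since Sprumont introduced the notion in 1990, efficient tests for the existence of a PMAS have been found for several special classes of games. We determine the complexity of the general problem: it is EXP-complete, and hence provably not solvable in polynomial time. This holds for hypergraph games with hyperedges of size at most three, for flow games on series-parallel networks with unit capacities, and for linear production games. Even if a PMAS is promised to exist, it is EXP-hard to find the share of one player in a coalition of two. On the positive side, hyperedges of size two give a polynomial problem, and the best budget-balance factor of a cross-monotonic scheme can be approximated in polynomial space.
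\end{abstract}

\section{Introduction}

\paragraph{Population monotonic allocation schemes}
A \emph{game} consists of a finite set $N$ of players and a worth $v(S)$ for each coalition $S\subseteq N$, with $v(\emptyset)=0$. When it is not known in advance who will take part, one needs a division of $v(S)$ for every $S$, and it is natural to ask that no participant be harmed by the arrival of another. Following Sprumont~\cite{Sprumont}, a \emph{population monotonic allocation scheme} (PMAS) is a real solution of
\begin{subequations}\label{eq:pmas}
\begin{alignat}{2}
\sum_{i\in S}x_i(S)&=v(S) &\qquad&\forall\, S\subseteq N,\label{eq:eff}\\
x_i(S)&\le x_i(T) &&\forall\, i\in S\subseteq T\subseteq N.\label{eq:mon}
\end{alignat}
\end{subequations}
In a PMAS, the vector $x(S)$ pays every $S'\subseteq S$ at least $v(S')$. That is, it lies in the \emph{core} of the subgame on $S$. So the game must be \emph{totally balanced}, meaning that all its subgames have nonempty cores.

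This condition is not sufficient, because large coalitions constrain the way in which small ones are paid. Figure~\ref{fig:example} shows two such constraints. For instance, suppose that two players own a left glove each, two players own a right glove each, and a pair of gloves is worth $1$. By the first constraint, a left owner and a right owner must each receive the whole worth of the pair they form. Hence this totally balanced game has no PMAS~\cite{Sprumont}.

\begin{figure}[ht]
\centering
\begin{tabular}{l|cccc|l}
\toprule
 & $\{1,2\}$ & $\{1,3\}$ & $\{2,3\}$ & $\{1,2,3\}$ & In every PMAS\\
\midrule
Glove game & 1 & 1 & 0 & 1 & $1\succ2$\\
Triangle game & 1 & 1 & 1 & 2 & $1\succ 2$ and $2\succ3$ imply $1\succ3$\\
\bottomrule
\end{tabular}
\caption{Two games in which single players are worth $0$. We write $i\succ k$ when $x_i(\{i,k\})=1$. In the first game, players $1$ and $3$ exhaust the worth of $\{1,2,3\}$, so player $2$ is never paid. In the second, if $1\succ2\succ3$, then players $1$ and $2$ exhaust it, so player $3$ is never paid.}
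\label{fig:example}
\end{figure}

For a cost function $c$, a \emph{cross-monotonic} scheme consists of shares $\xi_i(S)\ge0$ with $\xi_i(S)\ge\xi_i(T)$ for $i\in S\subseteq T$. It is \emph{$\beta$-budget-balanced} if $\beta c(S)\le\sum_{i\in S}\xi_i(S)\le c(S)$ for all $S$, and \emph{budget-balanced} if this holds with $\beta=1$.

\paragraph{Contributions}
Games in applications are given by a short description from which $v(S)$ can be computed in polynomial time. System~\eqref{eq:pmas} then has exponentially many variables and exponentially many constraints. Writing it down and solving it takes exponential time. We show that the problem is complete for the class EXP of exponential time, under polynomial-time many-one reductions, in three classical families of games. Table~\ref{tab:results} lists the results. We know of no earlier classification for any of the three families, or for compactly described games in general.

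By the time hierarchy theorem~\cite{HS}, none of these three problems has a polynomial algorithm. This conclusion needs no unproved assumption. Moreover, unless $\mathrm{NP}=\mathrm{EXP}$, neither the existence nor the nonexistence of a PMAS has certificates that can be checked in polynomial time. The core behaves very differently: flow games and linear production games are totally balanced, and a core element of any subgame is found by linear programming.

\begin{table}[ht]
\centering
\begin{tabular}{l|ll}
\toprule
\textsc{Games} & \textsc{Existence of a PMAS} & \\
\midrule
Graph games (rank 2) & Polynomial & Theorem~\ref{thm:poly}\\
Rank 3, negative triples share at most one player & Polynomial & Theorem~\ref{thm:poly}\\
Hypergraph games of rank 3 & EXP-complete & Theorem~\ref{thm:hyp}\\
Flow games, series-parallel, unit capacities & EXP-complete & Theorem~\ref{thm:flow}\\
Linear production games & EXP-complete & Theorem~\ref{thm:prod}\\
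\bottomrule
\end{tabular}
\caption{Complexity of deciding whether a game has a PMAS.}
\label{tab:results}
\end{table}

The hardness carries over to budget-balanced cross-monotonic cost sharing (Corollary~\ref{cor:cost}), and to the evaluation of a scheme that is known to exist (Theorem~\ref{thm:share}). It depends on exact budget balance: the best factor $\beta$ can be approximated to inverse polynomial accuracy in polynomial space (Theorem~\ref{thm:approx}).

\paragraph{Paper Organization}
Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:boards} encodes alternating computations by orientations of a graph. Section~\ref{sec:games} turns these orientations into allocation schemes, and Section~\ref{sec:classes} carries out the construction in each of the three families. Section~\ref{sec:limits} contains the positive results.

\section{Related literature}\label{sec:lit}

\paragraph{Characterizations}
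Sprumont~\cite{Sprumont} proved that convex games have a PMAS, as do totally balanced games with three players. He also showed that a game has a PMAS exactly when it is the sum of an additive game and a nonnegative combination of monotone simple games with veto players. Norde and Reijnierse~\cite{NR} gave the dual description, by linear inequalities on $v$, in analogy with the Bondareva--Shapley theorem for the core. Neither description gives an efficient test, and such tests have been sought one class at a time. They are known for minimum coloring games~\cite{HMN}, vertex cover games~\cite{XFD}, matching games~\cite{XF} and assignment games~\cite{Solymosi}. Our results show that this list cannot be extended to flow games or linear production games.

\paragraph{Cross-monotonic cost sharing}
Moulin~\cite{Moulin} and Moulin and Shenker~\cite{MS} showed that a cross-monotonic scheme yields a group-strategyproof mechanism. This led to exactly or approximately budget-balanced schemes for spanning and Steiner trees~\cite{JV} and for facility location~\cite{PT}. Immorlica, Mahdian and Mirrokni~\cite{IMM} proved upper bounds on the factor $\beta$ that can be guaranteed in several covering problems. These works concern the worst case over a class of cost functions. Our question is what can be achieved for one given function.

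\paragraph{Complexity of solution concepts}
Deng and Papadimitriou~\cite{DP} studied games defined by weighted graphs and hypergraphs, and showed that nonemptiness of the core is coNP-complete for graph games. Greco, Malizia, Palopoli and Scarcello~\cite{GMPS} located the core, the kernel and the bargaining set of compact games within the first two levels of the polynomial hierarchy. In those problems a solution is a single payoff vector, while a PMAS is an object of exponential size.

\paragraph{Succinct linear programs}
Dobkin, Lipton and Reiss~\cite{DLR} simulated Horn inference by linear inequalities to prove that linear programming is P-hard. Succinct versions of P-complete problems are typically EXP-complete~\cite{PY}, and so is computing the value of a succinct zero-sum game~\cite{FKS}. Our proof follows this general plan and relies on the theorem of Chandra, Kozen and Stockmeyer~\cite{CKS} on alternation. The obstacle here is that the constraint matrix of~\eqref{eq:pmas} is fixed. A reduction controls only the right-hand side, which for rank three is a cubic polynomial. It must also make sure that the many coalitions that play no role in the simulation can be paid monotonically.

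\section{Alternating programs and boards}\label{sec:boards}

\subsection{The {\sc Alternating Program} problem}

Let $W$ be a set of Boolean \emph{registers}. A \emph{state} is a set $C\subseteq W$, namely the set of registers with value $1$. For $j\in W$ and $\sigma\in\{0,1\}$, let $C[j\leftarrow\sigma]$ be the state obtained by giving register $j$ the value $\sigma$. A \emph{program} is a list of numbered lines, each with one instruction. The \emph{winning} pairs $(\lambda,C)$ of a line and a state form the smallest set closed under the following rules.
\begin{center}
\begin{tabular}{l|l}
\toprule
Instruction on line $\lambda$ & $(\lambda,C)$ is winning\\
\midrule
$\mathsf{accept}$ & always\\
$\mathsf{or}(\lambda',\lambda'')$ & if $(\lambda',C)$ or $(\lambda'',C)$ is winning\\
$\mathsf{and}(\lambda',\lambda'')$ & if $(\lambda',C)$ and $(\lambda'',C)$ are winning\\
$\mathsf{test}(j,\sigma,\lambda')$ & if $j$ has value $\sigma$ in $C$ and $(\lambda',C)$ is winning\\
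$\mathsf{set}(j,\sigma,\lambda')$ & if $(\lambda',C[j\leftarrow\sigma])$ is winning\\
\bottomrule
\end{tabular}
\end{center}
We require that line $1$ start a chain of $\mathsf{set}$ instructions that assigns every register. Then $(1,C)$ is winning either for all $C$ or for none. In the first case the program \emph{accepts}.

\problem{\textsc{Alternating Program}}{A set $W$ of registers and a program over $W$.}{Does the program accept?}

\begin{lem}\label{lem:program}
\textsc{Alternating Program} is EXP-hard.
\end{lem}
\begin{proof}
Every language in EXP is accepted by an alternating one-tape Turing machine in polynomial space~\cite{CKS}. Given an input, encode each tape cell by a constant number of registers, and let the initial chain write the starting tape. Create a group of lines for each pair of a machine state and a head position. The group reads the scanned symbol by an $\mathsf{or}$ of chains of tests. It branches over the available transitions by $\mathsf{or}$ or by $\mathsf{and}$, according to the type of the machine state. It then writes the new symbol by $\mathsf{set}$ instructions and passes to the next group. An accepting state is an $\mathsf{accept}$ line. A rejecting state is a line $\lambda$ with instruction $\mathsf{or}(\lambda,\lambda)$, which is never winning. The program has polynomial size and accepts exactly when the machine does.
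\end{proof}

\subsection{Boards and their solutions}

\begin{definition}
A \emph{board} consists of
\begin{itemize}[nosep]
\item a set $P$ of \emph{points} and a family $F$ of 3-subsets of $P$, called \emph{triangles}; we write $E$ for the set of pairs contained in some triangle;
\item a set $W$ of registers and, for each point $i$, a set $\mu(i)\subseteq W$ with at most one element;
\item a set of \emph{anchors}. An anchor $\alpha$ has an ordered pair of points $(i_\alpha,k_\alpha)$. It is either \emph{unconditional}, and then it is \emph{active} at every state, or it has a \emph{condition} of the form $j\in C$ or $j\notin C$, and then it is active at the states $C$ that satisfy the condition.
\end{itemize}
These data must satisfy the following.
\begin{enumerate}[label=(B\arabic*),nosep]
\item\label{B1} The graph $(P,E)$ has no clique on four points.
\item\label{B2} The pairs $\{i_\alpha,k_\alpha\}$ are distinct, and each lies in exactly one triangle.
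\item\label{B3} The points $k_\alpha$ of the conditional anchors are distinct and have $\mu(k_\alpha)=\emptyset$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{solution} of a board assigns to each state $C$ an asymmetric relation $\succ_C$ that orients some of the pairs in $E$, subject to three rules.
\begin{enumerate}[label=(R\arabic*),nosep]
\item\label{R1} If $\alpha$ is active at $C$, then $i_\alpha\succ_C k_\alpha$.
\item\label{R2} If $\{i,k,l\}\in F$, $i\succ_C k$ and $k\succ_C l$, then $i\succ_C l$.
\item\label{R3} Let $\{i,k\}\in E$, $\mu(i)=\{j\}$ and $C'=C\cup\{j\}$. Then $i\succ_C k$ implies $i\succ_{C'}k$, and $k\succ_{C'}i$ implies $k\succ_C i$.
\end{enumerate}
A solution is \emph{complete} if every $\succ_C$ orients every pair in $E$.
\end{definition}

For a complete orientation, \ref{R2} says that no triangle is oriented cyclically.

\begin{lem}\label{lem:board}
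From a program one can construct in polynomial time a board that has no solution if the program accepts, and has a complete solution otherwise.
\end{lem}
\begin{proof}
The points are partitioned into \emph{cells} of size two or three. An \emph{atom} is an ordered pair $p=(p^+,p^-)$ of distinct points of one cell. It \emph{holds} at $C$ if $p^+\succ_C p^-$. A \emph{new atom} means an atom on a new cell of size two. We use four gadgets.
\begin{itemize}
\item A \emph{link} from an atom $p$ to an atom $q$ in another cell consists of the triangles $\{p^+,p^-,q^+\}$ and $\{p^-,q^+,q^-\}$, and of unconditional anchors on $(q^+,p^+)$ and $(p^-,q^-)$. The pair $\{q^+,p^-\}$ is its \emph{diagonal}. See Figure~\ref{fig:link}.
\item A \emph{wire} from $p$ to $q$ is a path of four links through three new atoms.
\item A \emph{gate} is a new cell $\{g_1,g_2,g_3\}$, which is also a triangle. Its inputs are the atoms $(g_1,g_2)$ and $(g_2,g_3)$, and its output is $(g_1,g_3)$.
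\item A \emph{source} is a new atom $p$ with an anchor on $(p^+,p^-)$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[pt/.style={circle,draw,fill=black!10,minimum size=8mm,inner sep=0pt},>=stealth]
\node[pt] (a) at (0,1.8) {$p^+$};
\node[pt] (b) at (0,0) {$p^-$};
\node[pt] (c) at (3,1.8) {$q^+$};
\node[pt] (d) at (3,0) {$q^-$};
\draw (a)--(b) (c)--(d) (c)--(b);
\draw[->,very thick] (c)--(a);
\draw[->,very thick] (b)--(d);
\end{tikzpicture}
\caption{A link from $p$ to $q$. An arrow from $i$ to $k$ is an anchor that forces $i\succ k$.}
\label{fig:link}
\end{figure}

Create a new atom $a_\lambda$ for each line $\lambda$, and add the following according to its instruction.
\begin{itemize}
\item $\mathsf{accept}$: a source with an unconditional anchor, and a wire from it to $a_\lambda$.
\item $\mathsf{or}(\lambda',\lambda'')$: wires from $a_{\lambda'}$ and from $a_{\lambda''}$ to $a_\lambda$.
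\item $\mathsf{and}(\lambda',\lambda'')$: a gate, wires from $a_{\lambda'}$ and $a_{\lambda''}$ to its two inputs, and a wire from its output to $a_\lambda$.
\item $\mathsf{test}(j,\sigma,\lambda')$: as for $\mathsf{and}$, with $a_{\lambda''}$ replaced by a source whose anchor is active when $j$ has value $\sigma$.
\item $\mathsf{set}(j,\sigma,\lambda')$: as for $\mathsf{test}$, except that the output is wired to a new atom $\tau_\lambda$, and $\tau_\lambda$ is wired to $a_\lambda$. Put $\mu(\tau_\lambda^+)=\{j\}$ if $\sigma=0$, and $\mu(\tau_\lambda^-)=\{j\}$ if $\sigma=1$.
\end{itemize}
Finally, add a new atom $o$, a wire from $a_1$ to $o$, and an unconditional anchor on the reversed pair $(o^-,o^+)$. All sets $\mu(i)$ not specified above are empty.

\emph{This is a board.} Since wires have four links, the graph whose vertices are the cells and whose edges are the links is simple and has no cycle of length three. So a clique of $(P,E)$ meets at most two cells. The pairs of $E$ between two linked cells form a path with three edges. A clique on four points would need four such pairs, or three at one point. This proves~\ref{B1}. Each anchored pair of a link lies in just one triangle of that link, and in no other triangle. The cell of a source, and the cell of $o$, meet only one link. This gives~\ref{B2}. Conditional anchors lie on distinct sources, which gives~\ref{B3}.

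\emph{Suppose that the program accepts}, and that a solution exists. If $p$ is linked to $q$ and holds at $C$, then $q^+\succ_C p^+\succ_C p^-\succ_C q^-$. Two applications of~\ref{R2} show that $q$ holds at $C$. The same is then true of wires. Also by~\ref{R2}, the output of a gate holds wherever both inputs hold.

We claim that $a_\lambda$ holds at $C$ whenever $(\lambda,C)$ is winning, by induction on the derivation of this fact. Only the instruction $\mathsf{set}(j,\sigma,\lambda')$ needs an argument. Let $C'=C[j\leftarrow\sigma]$. Both $a_{\lambda'}$ and the source hold at $C'$, so $\tau_\lambda$ holds at $C'$. If $C\ne C'$ and $\sigma=0$, then $C=C'\cup\{j\}$, and $\tau_\lambda$ holds at $C$ by the first part of~\ref{R3}. If $C\neq C'$ and $\sigma=1$, then $C'=C\cup\{j\}$, and it holds at $C$ by the second part. Hence $a_\lambda$ holds at $C$, as claimed. It follows that $o$ holds at every state. Together with the anchor on $(o^-,o^+)$, this contradicts asymmetry.

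\emph{Suppose that the program does not accept.} At each state $C$, give truth values to the atoms as follows.
\begin{itemize}[nosep]
\item The atom $a_\lambda$, and $\tau_\lambda$ if it exists, are true exactly when $(\lambda,C)$ is winning.
\item A source is true exactly when its anchor is active, and $o$ is false.
\item The three inner atoms of a wire copy the value of its origin, as does a gate input at its end.
\item The output of a gate is the conjunction of its inputs.
\end{itemize}
By the definition of winning pairs, no link leads from a true atom to a false one. Orient the pairs inside the cells so that exactly the true atoms hold. For a link from $p$ to $q$, orient the anchored pairs as their anchors require, and orient the diagonal as $q^+\succ_C p^-$ if $q$ is true and the other way if $q$ is false. Every pair is now oriented, and~\ref{R1} holds.

A gate would be cyclic only if its inputs had the same value and its output had the opposite value. The first triangle of a link would be cyclic only if $p$ were true and $q$ false. The second would be cyclic only if $q^-\succ_C q^+\succ_C p^-$, which the orientation of the diagonal excludes. So~\ref{R2} holds.

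For~\ref{R3}, let line $\lambda$ be $\mathsf{set}(j,\sigma,\lambda')$. The value of $\tau_\lambda$ does not depend on register $j$. A pair that meets the cell of $\tau_\lambda$ either has an unconditional anchor, or is oriented according to the value of $\tau_\lambda$. Its orientation is therefore the same at $C$ and at $C\cup\{j\}$.
\end{proof}

\section{The game of a board}\label{sec:games}

Throughout this section a board is fixed. Each triangle will behave like the triangle game of Figure~\ref{fig:example}, and each active anchor like the glove game.

\subsection{Construction}

Create a \emph{witness} $z_\alpha$ for each anchor $\alpha$, and put $\mu(z_\alpha)=\emptyset$. The points and the witnesses form the set $R$ of \emph{recipients}. Let $E^+$ consist of $E$ and the pairs $\{i_\alpha,z_\alpha\}$. The \emph{faces} are the triangles and the triples $\{i_\alpha,k_\alpha,z_\alpha\}$. Each witness lies in exactly one face.

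For $A\subseteq R$, let $t(A)$ be the number of 3-subsets of $A$ that are not faces, and let $t_i(A)$ be the number of these that contain $i$. Call $A$ \emph{small} if $t(A)=0$, and \emph{large} otherwise. A \emph{book} $(i,l,Q)$ consists of two recipients $i,l$ and a set $Q$ of at least two other recipients, such that $\{i,l,b\}$ is a face for every $b\in Q$.

\begin{lem}\label{lem:book}
The small sets are the faces and the sets of size at most two. Moreover, every book $(i,l,Q)$ has the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item $\{i,l\}\in E$. Either $Q\subseteq P$, or $Q$ consists of one point and the witness of an anchor on $\{i,l\}$.
\item No pair inside $Q$ belongs to $E^+$, and the only faces inside $Q\cup\{i,l\}$ are the triples $\{i,l,b\}$.
\end{enumerate}
\end{lem}
\begin{proof}
If all four triples of a 4-set were faces, the set would contain no witness, and it would be a clique of $(P,E)$. This contradicts~\ref{B1} and proves the first statement.

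In a book, $i$ and $l$ lie in at least two faces. So they are points, and $\{i,l\}\in E$. If $Q$ contains a witness, then $\{i,l\}$ is the pair of its anchor, and by~\ref{B2} the only other face on this pair is one triangle. This proves (i). Two points of $Q$ are not adjacent, by~\ref{B1}, and the only $E^+$-neighbor of a witness in $Q$ is $i$ or $l$. A triple inside $Q\cup\{i,l\}$ that is not of the form $\{i,l,b\}$ contains two members of $Q$. It is therefore neither a triangle nor the face of a witness in $Q$. This proves (ii).
\end{proof}

One term of the game will depend on the family of games in which we work. We list what is needed from it.

\begin{definition}
Let $\varphi:2^R\to\mathbb{Q}$, and put $\rho(A)=\varphi(A)-|A|$. The function $\varphi$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\varphi$ is $0$ on sets of size at most one, $0$ or $1$ on every pair, $1$ on the pairs in $E^+$, and $2$ on triangles. For every anchor, $\varphi(\{k_\alpha,z_\alpha\})=0$ and $\varphi(\{i_\alpha,k_\alpha,z_\alpha\})=1$.
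\item\label{A2} $|\rho(A)|\le|R|^3$ for all $A\subseteq R$.
\item\label{A3} For every book $(i,l,Q)$, the sets $A=Q\cup\{i\}$ and $A'=Q\cup\{i,l\}$ satisfy
\[
\rho(A)/t(A)\le\rho(A')/t(A').
\]
\end{enumerate}
\end{definition}

In~\ref{A3} we have $1\le t(A)\le t(A')$ by Lemma~\ref{lem:book}. So the inequality holds whenever $\rho(A)=\rho(A')\le0$.

Fix an admissible $\varphi$, and let $M=2|R|^3$. The players are
\[
N=R\cup W\cup\{\omega\},
\]
where $\omega$ is a new player who can stand in for all the registers. For a coalition $S$, let $s\in\{0,1\}^N$ be its indicator vector, let $A_S=S\cap R$, and let
\[
C_S=\begin{cases}S\cap W&\text{if }\omega\notin S,\\ W&\text{if }\omega\in S.\end{cases}
\]
For an anchor $\alpha$, with $k=k_\alpha$ and $z=z_\alpha$, put
\[
\theta_\alpha(S)=\begin{cases}
0&\text{if $\alpha$ is unconditional,}\\
s_zs_k(s_j+s_\omega)&\text{if its condition is }j\notin C,\\
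s_z\max(s_k,s_j)&\text{if its condition is }j\in C.
\end{cases}
\]
The \emph{game of the board} is
\begin{equation}\label{eq:game}
v(S)=\varphi(A_S)+M\,t(A_S)+\sum_{i\in A_S}|C_S\setminus\mu(i)|+\sum_\alpha\theta_\alpha(S).
\end{equation}
Every single player has worth $0$.

The terms have the following roles. The first places the two games of Figure~\ref{fig:example} on the faces. The second gives large sets enough surplus that they impose no constraints of their own. The third compensates recipient $i$ for a change of orientation when a register outside $\mu(i)$ joins. The last lifts the constraint of an anchor where it is inactive.

\subsection{From a scheme to a solution}

We use a standard bound, valid in any game.

\begin{prop}\label{prop:marginal}
If $x$ is a PMAS and $j\in S\subseteq T$, then $v(\{j\})\le x_j(S)\le v(T)-v(T\setminus\{j\})$.
\end{prop}
\begin{proof}
We have $v(\{j\})=x_j(\{j\})\le x_j(S)\le x_j(T)$. The other members of $T$ receive at least $v(T\setminus\{j\})$ in total.
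\end{proof}

\begin{lem}\label{lem:sound}
Let $x$ be a PMAS of the game~\eqref{eq:game}. For $\{i,k\}\in E$ and $C\subseteq W$, write $i\succ_C k$ if
\[
x_i(\{i,k\}\cup C)=|C\setminus\mu(i)|+1.
\]
Then the relations $\succ_C$ form a solution of the board.
\end{lem}
\begin{proof}
Fix a state $C$. Let $A$ be a triangle, or the face of an anchor $\alpha$ that is active at $C$.

We first show that the registers are paid nothing in the subcoalitions of $A\cup C$. Let $T=A\cup C\cup\{\omega\}$ and $j\in C$. Removing $j$ from $T$ changes neither $A_T$ nor $C_T=W$. The only term $\theta$ that can be nonzero is $\theta_\alpha$, in the case where $A$ is the face of $\alpha$. If its condition is $j'\notin C$, then $j'\ne j$ because $\alpha$ is active, so $\theta_\alpha$ is unchanged. If its condition is $j'\in C$, then $\theta_\alpha$ stays equal to $1$ because $k_\alpha,z_\alpha\in A$. Hence $v(T)=v(T\setminus\{j\})$. By Property~\ref{prop:marginal}, $x_j(S)=0$ whenever $j\in S\subseteq T$.

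For $i\in B\subseteq A$, define
\[
y_i(B,C)=x_i(B\cup C)-v(\{i\}\cup C).
\]
Since the registers are paid nothing, $y_i(\{i\},C)=0$. By~\eqref{eq:mon}, $y_i(B,C)$ is nondecreasing in $B$, and so nonnegative. If $z_\alpha\in B$, then $\theta_\alpha(B\cup C)=\theta_\alpha(\{z_\alpha\}\cup C)$: as $\alpha$ is active, both sides are $1$ for a condition $j'\in C$, and both are $0$ otherwise. Also $t(B)=0$. Therefore~\eqref{eq:eff} and~\eqref{eq:game} give
\begin{equation}\label{eq:local}
\sum_{i\in B}y_i(B,C)=\varphi(B)\qquad\text{for all }B\subseteq A.
\end{equation}

For a point $i$ we have $v(\{i\}\cup C)=|C\setminus\mu(i)|$. Every pair $\{i,k\}\in E$ lies in a triangle, so~\eqref{eq:local} applies to it at every state. Thus
\[
i\succ_C k\iff y_i(\{i,k\},C)=1\iff y_k(\{i,k\},C)=0.
\]
In particular $\succ_C$ is asymmetric. It remains to check the three rules.

For~\ref{R1}, let $A=\{i,k,z\}=\{i_\alpha,k_\alpha,z_\alpha\}$ with $\alpha$ active. The values $y$ of $i$ and $z$ sum to $1$ on $\{i,z\}$, and hence to at least $1$ on $A$. Since $\varphi(A)=1$, we get $y_k(A,C)=0$. So $y_k(\{i,k\},C)=0$.

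For~\ref{R2}, let $A=\{i,k,l\}$ be a triangle with $i\succ_C k\succ_C l$. Then $y_i(A,C)\ge1$ and $y_k(A,C)\ge1$. Since $\varphi(A)=2$, we get $y_l(A,C)=0$. So $y_l(\{i,l\},C)=0$.

For~\ref{R3}, let $\mu(i)=\{j\}$ and $C'=C\cup\{j\}$. Then $v(\{i\}\cup C)=v(\{i\}\cup C')$, so~\eqref{eq:mon} gives
\[
0\le y_i(\{i,k\},C)\le y_i(\{i,k\},C')\le1.
\]
Both implications follow.
\end{proof}

\subsection{From a complete solution to a scheme}

\begin{lem}\label{lem:complete}
If the board has a complete solution, then the game~\eqref{eq:game} has a PMAS.
\end{lem}
\begin{proof}
Let $\pi_\alpha(C)$ be $0$ if $\alpha$ is active at $C$, and $1$ otherwise. With $k=k_\alpha$ and $z=z_\alpha$, write
\[
\theta_\alpha(S)=s_ks_z\,\pi_\alpha(C_S)+r_\alpha(S).
\]
In the three cases of the definition of $\theta_\alpha$, the remainder $r_\alpha(S)$ equals
\[
0,\qquad s_zs_ks_js_\omega,\qquad s_z\max(s_j,s_ks_\omega),
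\]
respectively. It is nondecreasing in $S$ and vanishes when $z\notin S$. We pay it to $z$. We pay nothing to the registers or to $\omega$. In addition, each recipient $i\in S$ is paid $h_i(A_S,C_S)$, where
\[
h_i(A,C)=|C\setminus\mu(i)|+y_i(A,C)
\]
and $y$ is defined as follows.
\begin{enumerate}[label=(\alph*)]
\item If $A=\{i\}$, then $y_i(A,C)=0$.
\item\label{case:tri} If $A\in E$ or $A\in F$, then $y_i(A,C)=1$ if $i\succ_C k$ for some $k\in A$, and $y_i(A,C)=0$ otherwise.
\item\label{case:glove} If $z_\alpha\in A\subseteq\{i_\alpha,k_\alpha,z_\alpha\}$ and $|A|\ge2$, then those of $i_\alpha,k_\alpha,z_\alpha$ that belong to $A$ get $1$, $\pi_\alpha(C)$ and $0$, respectively.
\item If $A$ is any other pair, each member gets $\varphi(A)/2$.
\item\label{case:large} If $A$ is large, then
\begin{equation}\label{eq:large}
y_i(A,C)=1+\frac{t_i(A)}{3}\Bigl(M+\frac{\rho(A)}{t(A)}\Bigr)+\sum_{\alpha:\ k_\alpha=i,\ z_\alpha\in A}\pi_\alpha(C).
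\end{equation}
\end{enumerate}
By Lemma~\ref{lem:book}, these cases cover all nonempty $A$. We have $0\le y_i\le1$ on small sets. By~\ref{A2}, we have $y_i\ge1$ on large sets.

\emph{The payments sum to $v(S)$.} We need
\[
\sum_{i\in A}y_i(A,C)=\varphi(A)+M\,t(A)+\sum_{\alpha:\ k_\alpha,z_\alpha\in A}\pi_\alpha(C).
\]
For small sets this follows from~\ref{A1}. Here we use that a triangle is oriented transitively, so that exactly two of its members get $1$. For large sets it follows from $\sum_{i\in A}t_i(A)=3t(A)$.

Both $A_S$ and $C_S$ grow with $S$. So it suffices to show that $h_i(A,C)$, for $i\in A$, does not decrease when one element is added to $C$ or to $A$.

\emph{Adding a register $j$ to $C$.} Suppose first that $j\notin\mu(i)$. Then $|C\setminus\mu(i)|$ grows by $1$, while $y_i$ falls by at most $1$. The latter is clear for small sets. For large sets, \ref{B3} shows that at most one term of the sum in~\eqref{eq:large} depends on $C$.

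Now suppose that $\mu(i)=\{j\}$. In case~\ref{case:tri}, $y_i$ does not decrease, by~\ref{R3}. In the other cases $y_i$ does not depend on $C$, because by~\ref{B3} the point $i$ is not $k_\alpha$ for any conditional anchor.

\emph{Adding a recipient $l$ to $A$.} Let $A'=A\cup\{l\}$. There are four cases.
\begin{itemize}
\item \emph{$A'$ is small.} If $|A|=1$ there is nothing to prove, so let $A'$ be a face. For a triangle, the claim is immediate from~\ref{case:tri}. Let $A'$ be the face of an anchor $\alpha$. If $z_\alpha\in A$, then $y_i$ is unchanged, by~\ref{case:glove}. Otherwise $A=\{i_\alpha,k_\alpha\}$. On this pair $i_\alpha$ gets at most $1$, and by~\ref{R1} $k_\alpha$ gets at most $\pi_\alpha(C)$. These bounds are their values on $A'$.
\item \emph{$A$ is small and $A'$ is large.} Then $y_i(A,C)\le1\le y_i(A',C)$.
\item \emph{$A$ is large and $t_i(A')>t_i(A)$.} The last sum in~\eqref{eq:large} does not decrease. Since $0\le t_i\le t$ on every set, \ref{A2} shows that the middle term grows by at least $(M-2|R|^3)/3=0$.
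\item \emph{$A$ is large and $t_i(A')=t_i(A)$.} Then every triple $\{i,l,b\}$ with $b\in A\setminus\{i\}$ is a face. As $|A|\ge3$, the triple $(i,l,A\setminus\{i\})$ is a book. The middle term of~\eqref{eq:large} does not decrease, by~\ref{A3}, and neither does the last sum.\qedhere
\end{itemize}
\end{proof}

Lemmas~\ref{lem:board}, \ref{lem:sound} and~\ref{lem:complete} combine as follows.

\begin{cor}\label{cor:reduction}
Take the board of a program and any admissible $\varphi$. The game~\eqref{eq:game} has a PMAS if and only if the program does not accept.
\end{cor}

\section{Hypergraph, flow and production games}\label{sec:classes}

In each family below, $v(S)$ is computable in polynomial time from the instance. System~\eqref{eq:pmas} can thus be written down in exponential time, and solved in time polynomial in its size~\cite{Khachiyan}. So all three problems are in EXP.

The class EXP is closed under complement. By Lemma~\ref{lem:program} and Corollary~\ref{cor:reduction}, hardness therefore follows once we give an admissible $\varphi$ for which~\eqref{eq:game} can be written, in polynomial time, as a game of the family. We will use the identity
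\begin{equation}\label{eq:drift}
\sum_{i\in A_S}|C_S\setminus\mu(i)|=\sum_{i\in R}\ \sum_{j\in W\setminus\mu(i)}s_i\max(s_j,s_\omega).
\end{equation}

\subsection{The PMAS$_{hyp}$ problem}

In a \emph{hypergraph game}~\cite{DP}, certain nonempty sets $e\subseteq N$ carry integer weights $w_e$, possibly negative, and $v(S)=\sum_{e\subseteq S}w_e$. The \emph{rank} is the largest size of such a set. Equivalently, $v$ is a multilinear polynomial in $s$ whose degree is at most the rank.

\problem{PMAS$_{hyp}$}{A hypergraph on $N$ of rank at most three, with an integer weight on each hyperedge.}{Does its game have a PMAS?}

\begin{thm}\label{thm:hyp}
PMAS$_{hyp}$ is EXP-complete, even if the weights are written in unary.
\end{thm}
\begin{proof}
Let $\varphi(A)$ be the number of pairs of $E^+$ inside $A$, minus the number of faces inside $A$. Conditions~\ref{A1} and~\ref{A2} are immediate. For~\ref{A3}, take a book $(i,l,Q)$ and apply Lemma~\ref{lem:book}.

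If $Q\subseteq P$, then $\varphi(A)=|Q|$ and $\varphi(A')=(2|Q|+1)-|Q|$. So $\rho(A)=\rho(A')=-1$.

Otherwise $Q$ consists of a point and a witness. Then $A$ has three elements and contains at most two pairs of $E^+$ and no face. The set $A'$ has four elements and contains four pairs of $E^+$ and two faces. Hence
\begin{equation}\label{eq:witnessbook}
t(A)=1,\qquad \rho(A)\le-1,\qquad t(A')=2,\qquad\rho(A')=-2,
\end{equation}
and~\ref{A3} holds in this case too.

Both $\varphi(A_S)$ and $t(A_S)$ are polynomials in $s$ of degree at most three. So are~\eqref{eq:drift} and the terms $\theta_\alpha$, since $s_a\max(s_b,s_c)=s_as_b+s_as_c-s_as_bs_c$. All coefficients are integers of polynomial magnitude.
\end{proof}

\begin{cor}\label{cor:cost}
It is EXP-complete to decide whether an increasing cost function, given as a polynomial of degree three, has a budget-balanced cross-monotonic scheme.
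\end{cor}
\begin{proof}
Membership follows as above. Given a hypergraph game $v$ of rank three, let $K=1+\sum_e|w_e|$ and $c(S)=K|S|-v(S)$. All marginal contributions in $v$ are below $K$, so $c$ is increasing. The substitution $\xi_i(S)=K-x_i(S)$ matches the PMASs of $v$ with the budget-balanced cross-monotonic schemes of $c$. The shares $\xi_i(S)$ obtained from a PMAS are nonnegative by Property~\ref{prop:marginal}.
\end{proof}

\subsection{The PMAS$_{flow}$ problem}

In a \emph{flow game}, as defined by Kalai and Zemel~\cite{KZ}, each arc of a network belongs to a player, and a player may own several arcs. The worth of $S$ is the maximum flow from the source to the sink on the arcs owned by members of $S$.

\problem{PMAS$_{flow}$}{A directed network with a source and a sink, and an integer capacity and an owner in $N$ for each arc.}{Does its flow game have a PMAS?}

\begin{thm}\label{thm:flow}
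PMAS$_{flow}$ is EXP-complete, even on series-parallel networks with unit capacities.
\end{thm}
\begin{proof}
Let
\[
\varphi(A)=\min\Bigl\{\min_{i\in R}|A\setminus\{i\}|,\ \min_\alpha|A\setminus\{k_\alpha,z_\alpha\}|\Bigr\}.
\]
For nonempty $A$, we have $\rho(A)=-2$ if $A$ contains some pair $\{k_\alpha,z_\alpha\}$, and $\rho(A)=-1$ otherwise. This gives~\ref{A1} and~\ref{A2}. A book without a witness has $\rho(A)=\rho(A')=-1$. A book with a witness satisfies~\eqref{eq:witnessbook}. So $\varphi$ is admissible.

A single arc of capacity $1$ owned by $i$ has the flow game $s_i$. Parallel composition of two networks adds their games, and series composition takes the minimum. The function $\varphi(A_S)$ is a minimum of polynomially many sums of indicators. By~\eqref{eq:drift}, the rest of~\eqref{eq:game} is a sum of polynomially many terms of the forms
\begin{equation}\label{eq:terms}
s_as_bs_c=\min(s_a,s_b,s_c)\qquad\text{and}\qquad s_a\max(s_b,s_c)=\min(s_a,s_b+s_c),
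\end{equation}
where each term of $t(A_S)$ is repeated $M$ times. This yields the required network.
\end{proof}

\subsection{The PMAS$_{prod}$ problem}

In a \emph{linear production game}, introduced by Owen~\cite{Owen}, player $i$ owns a bundle $b^i\ge0$ of resources. A matrix $D\ge0$ gives the resources used by one unit of each product, and a vector $p$ gives the prices. The worth of $S$ is $\max\{p^\top u: Du\le\sum_{i\in S}b^i,\ u\ge0\}$.

\problem{PMAS$_{prod}$}{Nonnegative integer data $D$, $p$ and $(b^i)_{i\in N}$, where $D$ has no zero column.}{Does the linear production game have a PMAS?}

\begin{thm}\label{thm:prod}
PMAS$_{prod}$ is EXP-complete, even if each product uses one unit of each of at most three resources.
\end{thm}
\begin{proof}
Give each recipient one unit of a resource of its own. Create a product of price $1$ for each pair in $E^+$, and a product of price $2$ for each triangle. A product uses one unit of the resource of each member of its pair or triangle. Let $\varphi$ be the resulting game.

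No product earns more than $2/3$ per unit of resource. Hence $0\le\varphi(A)\le2|A|/3$, which gives~\ref{A2} and the value $2$ on triangles. On the face of an anchor $\alpha$, both available products have price $1$ and use the resource of $i_\alpha$, so the value is $1$. The other requirements of~\ref{A1} are clear.

Consider a book $(i,l,Q)$, and apply Lemma~\ref{lem:book}. Every product available to $A$ has price $1$ and uses the resource of $i$, and there is at least one such product. So $\varphi(A)=1$. Every product available to $A'$ uses at least as many units of the resources of $i$ and $l$ as its price, and $A'$ contains a triangle. So $\varphi(A')=2$. Thus $\rho(A)=\rho(A')=-|Q|$, and $\varphi$ is admissible.

Each term in~\eqref{eq:terms} is a linear production game on three new resources, one unit of which is owned by $a$, $b$ and $c$ respectively. For the first term, a single product of price $1$ uses all three. For the second, two products of price $1$ use the resources of $a,b$ and of $a,c$. A sum of linear production games on disjoint sets of resources is again such a game.
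\end{proof}

\subsection{Computing a single share}

A mechanism never needs the whole scheme. It only evaluates shares in a few coalitions. This task is hard as well, even when existence is guaranteed.

\begin{thm}\label{thm:share}
Let $L$ be a language in EXP. From a word $w$ one can construct in polynomial time a game in any of the three families above, together with two players $i,k$, such that the game has a PMAS and every PMAS satisfies
\[
x_i(\{i,k\})=\begin{cases}1&\text{if }w\in L,\\0&\text{if }w\notin L.\end{cases}
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:program}, construct two programs over a common set of registers. The first accepts exactly when $w\in L$, and the second exactly when $w\notin L$. Build their boards as in Lemma~\ref{lem:board}, on disjoint sets of points, but omit the atom $o$, its anchor and its wire from each. Add a new cell $\{i,k\}$ with $\mu(i)=\mu(k)=\emptyset$. Wire the atom $a_1$ of the first program to $(i,k)$, and that of the second program to $(k,i)$. Conditions \ref{B1}--\ref{B3} hold for the same reasons as before.

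Assign truth values as in the last part of the proof of Lemma~\ref{lem:board}. At every state, make $(i,k)$ true and $(k,i)$ false if $w\in L$, and do the opposite otherwise. No link leads from a true atom to a false one, so that proof gives a complete solution. By Lemma~\ref{lem:complete}, the game has a PMAS.

The induction in the same proof shows that every solution has $i\succ_\emptyset k$ if $w\in L$, and $k\succ_\emptyset i$ otherwise. Since $v(\{i,k\})=1$, Lemma~\ref{lem:sound} gives the stated share.
\end{proof}

\section{PMAS: tractability limits}\label{sec:limits}

\subsection{Graph games and sparse negative weights}

The rank in Theorem~\ref{thm:hyp} cannot be lowered. Hardness also requires negative triples that share a pair of players.

\begin{thm}\label{thm:poly}
PMAS$_{hyp}$ is solvable in polynomial time when any two triples of negative weight share at most one player. In particular, a game of rank two has a PMAS if and only if no pair has negative weight.
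\end{thm}
\begin{proof}
The weight of a singleton can be added to or removed from all shares of its player. So assume that these weights are $0$, and give weight $0$ to absent pairs. We claim that a PMAS exists exactly when all pairs have nonnegative weight and the subgame on each negative triple has a nonempty core. This is tested by linear programs with three variables. Necessity holds because a game with a PMAS is totally balanced.

For sufficiency, note that each pair lies in at most one negative triple. Hence $v$ is the sum of the games $S\mapsto v(S\cap T)$ over the negative triples $T$, and of games $w_e\prod_{i\in e}s_i$ with $w_e\ge0$. A sum of PMASs is a PMAS of the sum, so we treat each summand separately. For a summand of the second kind, split $w_e$ equally among the members of $e$ when all are present.

For a negative triple $T$, take a core element $u$ of the subgame on $T$. Then $u\ge0$, and $u_i+u_k\ge w_{\{i,k\}}\ge0$ for each pair in $T$. If $S\supseteq T$, pay $u$. If $S\cap T=\{i,k\}$, use a fixed split of $w_{\{i,k\}}$ into nonnegative parts of at most $u_i$ and $u_k$. Let all other payments be $0$. This is a PMAS of $S\mapsto v(S\cap T)$.
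\end{proof}

\subsection{Approximate budget balance}

Let $c$ be a nondecreasing cost function on $n$ players, with positive integer values on nonempty coalitions, given by a Boolean circuit. Let $\beta^*(c)$ be the largest $\beta$ for which $c$ has a $\beta$-budget-balanced cross-monotonic scheme. By Corollary~\ref{cor:cost}, deciding whether $\beta^*(c)=1$ is EXP-complete. The next result shows that, unless $\mathrm{PSPACE}=\mathrm{EXP}$, this hardness cannot hold with an inverse polynomial gap. The proof uses the multiplicative weights method~\cite{AHK}. The same method was used to obtain a polynomial space bound in~\cite{JJUW}.

\begin{thm}\label{thm:approx}
Given $c$ and a positive integer $q$ in unary, one can compute $\beta^*(c)$ to within $1/q$ in polynomial space.
\end{thm}
\begin{proof}
Let $\delta=1/(3nq)$, and let $\beta\in[0,1]$ be a multiple of $\delta$. We give a test that accepts if $\beta\le\beta^*(c)$, and accepts only if $\beta\le\beta^*(c)+3n\delta$. The largest accepted $\beta$ is then the desired approximation.

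Let $X$ be the set of families $\eta=(\eta_i(S))_{i\in S\subseteq N}$ with $\eta\ge0$ and $\beta\le\sum_{i\in S}\eta_i(S)\le1$ for each nonempty $S$. For each triple $\kappa=(i,S,T)$ with $i\in S\subseteq T$, let $\gamma_\kappa$ be $c(S)/c(T)$ rounded up to a multiple of $\delta$, and put
\[
g_\kappa(\eta)=\eta_i(T)-\gamma_\kappa\,\eta_i(S).
\]
There are at most $n3^n\le e^{3n}$ such triples, and $|g_\kappa|\le1$ on $X$.

If $\beta\le\beta^*(c)$, then dividing the shares of an optimal scheme by the costs gives some $\eta\in X$ with all $g_\kappa(\eta)\le0$. Conversely, suppose that $\eta\in X$ has all $g_\kappa(\eta)\le2\delta$. The scheme
\[
\xi_i(T)=\min_{S:\ i\in S\subseteq T}c(S)\,\eta_i(S)
\]
is cross-monotonic and satisfies $c(T)(\eta_i(T)-3\delta)\le\xi_i(T)\le c(T)\eta_i(T)$. Hence $\beta^*(c)\ge\beta-3n\delta$.

The test runs for $H=3n/\delta^2$ rounds. In round $m$, let
\[
w^m_\kappa=\prod_{m'<m}\bigl(1+\delta g_\kappa(\eta^{m'})\bigr),
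\]
and let $\eta^m$ minimize $\sum_\kappa w_\kappa^m g_\kappa$ over $X$. Reject if this minimum is positive in some round, and accept otherwise. The weights are positive, so the test accepts when $\beta\le\beta^*(c)$.

If the test accepts, the total weight never increases, so $w_\kappa^{H+1}\le e^{3n}$ for every $\kappa$. Since $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$, we get
\[
\delta\sum_{m=1}^H g_\kappa(\eta^m)-H\delta^2\le3n.
\]
The average of $\eta^1,\dots,\eta^H$ therefore lies in $X$ and has all $g_\kappa\le2\delta$, as required.

It remains to bound the space. The set $X$ is a product over the coalitions $S$, and the objective is linear. So $\eta^m(S)$ can be chosen separately for each $S$, as a unit vector or $\beta$ times a unit vector, with a fixed rule for ties. This choice needs only the $|S|$ coefficients of $\eta(S)$ in the objective. Each coefficient is a sum over the triples $\kappa$, which we accumulate one term at a time. Each weight is recomputed by recursive calls for earlier rounds. The minimum value is evaluated in the same way. All numbers involved are integer multiples of $\delta^{3H}$ of at most exponential magnitude, so they have polynomially many bits. The recursion has depth at most $H$, so the total space is polynomial.
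\end{proof}

\end{document}
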